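\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RA}{\Rightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of the FCLT for epidemics with varying infectivity]
{A short proof of the functional central limit theorem\\
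for epidemic models with varying infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the functional central limit theorem (FCLT) of Pang
and Pardoux for the generalized SIR and SEIR models, in which each infected
individual carries a random infectivity function. The contribution of an
individual to the state of the epidemic is split into a H\"older continuous
function and finitely many single steps. For a single step, the increments of
the noise over adjacent intervals are terminal values of martingales without
common jumps. One integration by parts then gives the moment criterion for
tightness, directly for the random infection rate. The force of infection and
all the compartments are treated at once, and no condition is needed on the
laws of the jump times of the infectivity. The proof also covers the
generalized SIS and SIRS models.
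\end{abstract}

\maketitle

\section{Introduction}

The infectivity of an individual changes in the course of an infection, a
feature already present in the model of Kermack and McKendrick \cite{KM}.
Forien, Pang and Pardoux \cite{FPP} obtained that model as the functional law
of large numbers (FLLN) limit of a stochastic epidemic in which the infected
individuals have i.i.d.\ random infectivity functions. Pang and Pardoux
\cite[Theorem 2.4]{PP} then proved a functional central limit theorem (FCLT):
the fluctuations of the force of infection and of the compartments converge to
the solution of a linear Volterra system driven by a Gaussian process.

In this paper we give a short proof of that FCLT, under weaker assumptions.
No result of \cite{PP} is used, nor is the FLLN. The tools are the $L^2$
isometry for Poisson integrals, Gronwall's inequality, Kolmogorov's continuity
theorem, and the three-point moment criterion recalled in the Appendix.

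The main difficulty is the tightness of the noise created by the new
infections. This noise is a stochastic convolution with a random,
discontinuous kernel and a random intensity, and it is not a martingale.
In \cite{PP} the intensity is first replaced by its deterministic limit, so
that exact Poisson moment formulas apply. These moments are bounded by means of
regularity conditions on the laws of the jump times of the infectivity.
Undoing the replacement takes a new maximal inequality, a second moment bound
for the supremum of the fluctuations, and several more tightness proofs. The
compartments are then handled by a separate argument.

Two observations make these steps unnecessary. First, a piecewise H\"older
function is a H\"older function plus finitely many steps
$c\bone_{[\xi,\infty)}$, and the indicator of a compartment is a sum of such
steps too. The H\"older part needs only a variance bound. Second, an individual
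infected at time $s$ makes a given step at the single time $s+\xi$, which
cannot lie in both $(r,t]$ and $(t,v]$. The increments of the noise over these
two intervals are therefore terminal values of martingales without common
jumps. Their product is again a stochastic integral, and the isometry bounds
its second moment by $C(t-r)(v-t)$. This holds for any law of $(c,\xi)$, and
uses nothing about the infection rate except an upper bound.

\smallskip

We now place the argument in the literature. FCLTs for non-Markovian epidemics
with constant infectivity are proved in \cite{Wang,PP22}, and \cite{FPPsurvey}
surveys the subject. Zotsa-Ngoufack \cite{Z} extends the FCLT of \cite{PP} to
waning immunity by a coupling method, and again assumes H\"older distribution
functions for the jump times. In \cite{PPspde}, Pang and Pardoux verify the
three-point criterion for a measure-valued process through fourth moment
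estimates for Poisson integrals, while for the force of infection they adapt
the proofs of \cite{PP}. Several of our ingredients are borrowed.
Compartments are written as differences of cumulative counts in
\cite{PP22,PP}, and the marked Poisson measure is used in \cite{PP}. Freezing
the time argument of a stochastic convolution to obtain a martingale is a
standard device, used for Hawkes processes for instance (see \cite{HX}). The
use of disjointness in the three-point criterion goes back to Chentsov's
treatment of the empirical process \cite{Ch}. For the initially infected
individuals we use Hahn's computation \cite{Hahn} and the quantile
transformation, as in \cite[Theorem 14.3]{Bil}. The finite-dimensional
distributions are obtained by the classical exponential martingale method
\cite[Chapter VIII]{JS}. Our contribution is to combine the splitting of the
infectivity with the product estimate of Lemma \ref{lem-product}.

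\smallskip

Section \ref{sec-model} contains the model, the theorem, and a comparison with
the assumptions and the statement in \cite{PP}. The convergence of the driving
noise is proved in Section \ref{sec-noise}, and the theorem is deduced in
Section \ref{sec-complete}. Section \ref{sec-SIRS} deals with the SIS and SIRS
models.

\subsection{Notation}
We write $\bD$ and $\bD_T$ for the spaces of real c\`adl\`ag functions on
$\R_+$ and on $[0,T]$, with the Skorohod $J_1$ topology. Their powers carry the
product topology, and $\RA$ denotes convergence in distribution. We set
\[
x(r,t]=x(t)-x(r),\qquad \|x\|_T=\sup_{0\le t\le T}|x(t)|,\qquad
(x*y)(t)=\int_0^t x(t-s)y(s)\,ds .
\]
Recall that $x*y$ is continuous when $x$ and $y$ are measurable and locally
bounded. For a process $X^N$ with deterministic limit $\bar X$, we let
$\bar X^N=X^N/N$ and $\hat X^N=\sqrt N(\bar X^N-\bar X)$. For a random function
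$q$ attached to one individual, $\bar q=\E[q]$ and $\breve q=q-\bar q$. The
letter $C$ denotes a deterministic constant which does not depend on $N$ and
may change from line to line.

\section{The Model and Main Result}\label{sec-model}

\subsection{Generalized SEIR model with varying infectivity}

In a population of size $N$, let $S^N(t)$, $E^N(t)$, $I^N(t)$ and $R^N(t)$
count the susceptible, exposed, infectious and recovered individuals, with
$R^N(0)=0$. Let $\fI^N(t)$ be the total force of infection, and put
\[
X^N=(S^N,\fI^N,E^N,I^N,R^N).
\]

A newly infected individual receives a random \emph{mark}
$(\lambda,\zeta,\chi)$. Here $\lambda\in\bD$ is its infectivity as a function
of its age of infection, and $0\le\zeta\le\chi\le\infty$ are the ages at which
its exposed and infectious periods end. In \cite{PP}, $\zeta$ and $\chi$ are
the endpoints of the support of $\lambda$; we shall not need this. The
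contribution of the individual to $X^N$ at age $t$ is its \emph{profile}
\begin{equation}\label{eq-profile}
h(t)=\big(-1,\ \lambda(t),\ \bone_{t<\zeta},\ \bone_{\zeta\le t<\chi},\
\bone_{\chi\le t}\big)\quad\text{for } t\ge0,\qquad h(t)=0\quad\text{for }t<0 .
\end{equation}
The initially exposed and initially infectious individuals have marks
$(\lambda^0,\zeta^0,\chi^0)$ and $(\lambda^{0,I},0,\chi^{0,I})$, with
$\zeta^0,\chi^{0,I}>0$. Their profiles $h^0$ and $h^{0,I}$ are defined in the
same way. In the notation of \cite{PP}, the mean profiles are
\[
\bar h=(-1,\bar\lambda,G^c,\Psi,\Phi),\quad
\bar h^0=(-1,\bar\lambda^0,G_0^c,\Psi_0,\Phi_0),\quad
\bar h^{0,I}=(-1,\bar\lambda^{0,I},0,F^c_{0,I},F_{0,I}).
\]

Let $(h_i)$, $(h^0_j)$ and $(h^{0,I}_j)$ be sequences of i.i.d.\ copies of the
three profiles, and let $Q$ be a standard Poisson random measure (PRM) on
$\R_+^2$. The three sequences, $Q$, and the pair $(E^N(0),I^N(0))$ are mutually
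independent. With $e_1=(1,0,0,0,0)$, the epidemic is given by
\begin{gather}
X^N(t)=Ne_1+\sum_{j=1}^{E^N(0)}h^0_j(t)+\sum_{j=1}^{I^N(0)}h^{0,I}_j(t)
+\sum_{i=1}^{A^N(t)}h_i(t-\tau^N_i),\label{eq-XN}\\
A^N(t)=\int_0^t\!\!\int_0^\infty\bone_{u\le\Upsilon^N(s^-)}\,Q(ds,du),\qquad
\Upsilon^N(t)=\frac{S^N(t)}{N}\,\fI^N(t),\label{eq-AN}
\end{gather}
where $\tau^N_1<\tau^N_2<\cdots$ are the jump times of $A^N$.

We use two regularity conditions on a random function $q\in\bD$. Each is
required on every interval $[0,T]$, and its constants may depend on $T$.

\begin{itemize}
\item[(P)] There are a deterministic integer $k$, random times
$0=\xi^0<\xi^1<\dots<\xi^k=\infty$, random functions $q^1,\dots,q^k$ and a
constant $\alpha>1/2$ such that, almost surely, for all $s,t\in[0,T]$,
\[
q(t)=\sum_{j=1}^k q^j(t)\bone_{[\xi^{j-1},\xi^j)}(t),\qquad
|q^j(t)-q^j(s)|\le C|t-s|^\alpha .
\]
\item[(H)] There are a continuous nondecreasing function $F$ and a constant
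$a>1/2$ such that, for $0\le r\le t\le v\le T$,
\[
\E\big[\breve q(r,t]^2\big]\le C\,F(r,t]^{a},\qquad
\E\big[\breve q(r,t]^2\,\breve q(t,v]^2\big]\le C\,F(r,v]^{2a}.
\]
\end{itemize}

\begin{assumption}\label{as-lambda}
On each $[0,T]$, the functions $\lambda$, $\lambda^0$ and $\lambda^{0,I}$ take
values in $[0,\lambda^*]$ for a constant $\lambda^*>0$. The function $\lambda$
satisfies {\rm(P)}. Each of $\lambda^0$ and $\lambda^{0,I}$ satisfies {\rm(P)}
or {\rm(H)}.
\end{assumption}

\begin{assumption}\label{as-init}
For some constants $\bar E(0),\bar I(0)$ and random variables
$\hat E(0),\hat I(0)$,
\[
(\hat E^N(0),\hat I^N(0))
=\sqrt N\big(\bar E^N(0)-\bar E(0),\ \bar I^N(0)-\bar I(0)\big)
\RA(\hat E(0),\hat I(0)).
\]
\end{assumption}

The deterministic limit $\bar X=(\bar S,\bar\fI,\bar E,\bar I,\bar R)$ found in
\cite{FPP} is the unique solution in $\bD^5$ of
\begin{equation}\label{eq-Xbar}
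\bar X=e_1+\bar E(0)\bar h^0+\bar I(0)\bar h^{0,I}+\bar h*\bar\Upsilon,
\qquad \bar\Upsilon=\bar S\,\bar\fI .
\end{equation}
For completeness, existence and uniqueness are checked in the Appendix.

\begin{definition}\label{def-W}
Let $\hat W=(\hat W_S,\hat W_\fI,\hat W_E,\hat W_I,\hat W_R)$ be a centered
Gaussian process, independent of $(\hat E(0),\hat I(0))$, with covariance
matrices
\begin{equation}\label{eq-cov}
\begin{split}
\Cov(\hat W(t),\hat W(t'))
&=\bar E(0)\Cov\big(h^0(t),h^0(t')\big)
+\bar I(0)\Cov\big(h^{0,I}(t),h^{0,I}(t')\big)\\
&\quad+\int_0^{t\wedge t'}\E\big[h(t-s)h(t'-s)^{\top}\big]\,\bar\Upsilon(s)\,ds .
\end{split}
\end{equation}
\end{definition}

\begin{theorem}\label{thm-main}
Under Assumptions \ref{as-lambda} and \ref{as-init}, $\hat W$ has a c\`adl\`ag
version, and
\[
\hat X^N\RA\hat X=(\hat S,\hat\fI,\hat E,\hat I,\hat R)
\quad\text{in }\bD^5\text{ as }N\to\infty,
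\]
where $\hat X$ is the unique solution in $\bD^5$ of
\begin{equation}\label{eq-Xhat}
\hat X=\hat E(0)\bar h^0+\hat I(0)\bar h^{0,I}+\hat W+\bar h*\hat\Upsilon,
\qquad \hat\Upsilon=\bar\fI\,\hat S+\bar S\,\hat\fI .
\end{equation}
A coordinate of $\hat X$ has continuous paths whenever the same coordinates of
$h^0$ and $h^{0,I}$ are almost surely continuous at each fixed $t>0$.
\end{theorem}

Written out, \eqref{eq-Xhat} consists of the closed system
\begin{align*}
\hat S(t)&=-\hat E(0)-\hat I(0)+\hat W_S(t)-\int_0^t\hat\Upsilon(s)\,ds,\\
\hat\fI(t)&=\hat E(0)\bar\lambda^0(t)+\hat I(0)\bar\lambda^{0,I}(t)
+\hat W_\fI(t)+\int_0^t\bar\lambda(t-s)\hat\Upsilon(s)\,ds,
\end{align*}
and the three formulas
\begin{align*}
\hat E&=\hat E(0)G_0^c+\hat W_E+G^c*\hat\Upsilon,\\
\hat I&=\hat E(0)\Psi_0+\hat I(0)F^c_{0,I}+\hat W_I+\Psi*\hat\Upsilon,\\
\hat R&=\hat E(0)\Phi_0+\hat I(0)F_{0,I}+\hat W_R+\Phi*\hat\Upsilon .
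\end{align*}
The FCLT for the generalized SIR model \cite[Theorem 2.2]{PP} is the case
$\zeta=0$, $E^N(0)=0$.

\subsection{On the assumptions and the statement}\label{sec-compare}

Our assumptions follow from those of \cite[Theorem 2.4]{PP}. Part (i) of
Assumption 2.3 there gives (H), with $F=\phi+\psi$ and
$a=\alpha\wedge(\beta/2)$ in the notation of that paper. Part (ii) is (P)
together with H\"older bounds on the distribution functions of the $\xi^j$ and
a bound on the conditional laws of the gaps $\xi^j-\xi^{j-1}$. These additional
bounds are not needed here, so $\lambda$ may for example jump at deterministic
ages. For $\lambda^{0,I}$, the statement in \cite{PP} refers to part (ii) and
the proof uses part (i); we allow both. We also drop the second moment bounds
on $\hat E^N(0)$ and $\hat I^N(0)$. Remark \ref{rem-alpha} shows that for
$\lambda$ any exponent $\alpha>0$ suffices.

The conclusion is that of \cite[Theorem 2.4]{PP}, and the entries of
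\eqref{eq-cov} are the covariances listed in \cite[Definition 2.2]{PP}, once
three slips in the arXiv text are corrected.

\begin{itemize}
\item[(a)] The integral in the equation for $\hat S$ carries a minus sign, as
it does in the equation for $\hat S^N$ in \cite[Section 3.2]{PP}.

\item[(b)] In the cross-covariances of $\hat W_E,\hat W_I,\hat W_R$, the factor
$\bone(t'\ge t)$ should not multiply the products of means, such as
$G_0^c(t)\Psi_0(t')$.

\item[(c)] Theorem \ref{thm-main} shows that $\hat S$ is continuous. Under the
hypotheses of \cite{PP} it also shows that $\hat\fI$ is continuous when
$\bar\lambda^0$ and $\bar\lambda^{0,I}$ are. Indeed, fixed discontinuities are
excluded by (H) with a continuous mean, and by (P) with atomless jump times.
Finally, $\hat E,\hat I,\hat R$ are continuous when $G_0^c$, $\Phi_0$ and
$F_{0,I}$ are. Contrary to the last sentence of \cite[Theorem 2.4]{PP},
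continuity of the mean infectivities is not enough for this. Take $E^N(0)=0$,
$I^N(0)=\lfloor N/2\rfloor$ and $\lambda^{0,I}(t)=(\chi^{0,I}-t)^+$, with
$\chi^{0,I}$ uniform on $\{1,2\}$. Then $\bar\lambda^{0,I}$ is continuous, but
by \eqref{eq-cov} the jump of $\hat I$ at time $1$ has variance $1/8$.
\end{itemize}

\section{Proofs for the Convergence of the Driving Noise}\label{sec-noise}

From now on we fix $T\ge1$ and work on $[0,T]$. Since $0\le S^N\le N$ and
$0\le\fI^N\le\lambda^*N$,
\begin{equation}\label{eq-rate}
0\le\bar\Upsilon^N\le\lambda^* .
\end{equation}

\subsection{Technical preliminaries}

Let $\pi$ be the law of the mark $m$ of a newly infected individual, where $m$
now includes the random times and functions in (P). We attach independent marks
of law $\pi$ to the atoms of $Q$, and give the $i$-th newly infected individual
the mark $m_i$ of the atom which infects it. Whether an atom is counted in
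\eqref{eq-AN} does not depend on its own mark, so the law of the model is
unchanged. Now $Q$ is a PRM with mean measure $ds\,du\,\pi(dm)$. Let $\sF_t$ be
generated by $E^N(0)$, $I^N(0)$, the initial marks, and the marked atoms of $Q$
up to time $t$. Thus the whole profile $h_i$ is revealed at time $\tau_i^N$.

For a real or complex predictable integrand $H(s,m)$, set
\begin{gather*}
\|H\|_2^2=\lambda^*\int_0^T\!\!\int\E\big[|H(s,m)|^2\big]\,\pi(dm)\,ds,\\
M^N_t(H)=\frac1{\sqrt N}\bigg(\sum_{i=1}^{A^N(t)}H(\tau^N_i,m_i)
-\int_0^t\!\!\int H(s,m)\,\pi(dm)\,\Upsilon^N(s)\,ds\bigg).
\end{gather*}
The process $M^N(H)$ is the integral of
$N^{-1/2}H(s,m)\bone_{u\le\Upsilon^N(s^-)}$ against the compensated PRM. If
$\|H\|_2<\infty$, it is a martingale, and the isometry \cite[Section II.3]{IW}
together with \eqref{eq-rate} gives
\begin{equation}\label{eq-iso}
\E\big[|M^N_t(H)|^2\big]
=\E\int_0^t\!\!\int|H(s,m)|^2\,\pi(dm)\,\bar\Upsilon^N(s)\,ds
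\le\|H\|_2^2,\qquad t\le T.
\end{equation}
The following consequence is the key to tightness.

\begin{lemma}\label{lem-product}
If $f_1,f_2$ are real, bounded, deterministic integrands with $f_1f_2=0$, then
\[
\E\big[M^N_T(f_1)^2\,M^N_T(f_2)^2\big]\le2\,\|f_1\|_2^2\,\|f_2\|_2^2 .
\]
\end{lemma}

\begin{proof}
The two martingales have finite variation and no common jumps. Integration by
parts therefore gives $M^N_T(f_1)M^N_T(f_2)=M^N_T(H)$, where
\[
H(s,m)=M^N_{s^-}(f_1)\,f_2(s,m)+M^N_{s^-}(f_2)\,f_1(s,m).
\]
The cross term in $H^2$ vanishes, so by \eqref{eq-iso},
\[
\E\big[H(s,m)^2\big]\le\|f_1\|_2^2\,f_2(s,m)^2+\|f_2\|_2^2\,f_1(s,m)^2 .
\]
Hence $\|H\|_2^2\le2\|f_1\|_2^2\|f_2\|_2^2$, and we apply \eqref{eq-iso} to $H$.
\end{proof}

We next split the profiles. A random function $p$ on $(-\infty,T]$ is called a
\emph{H\"older piece} if it vanishes on $(-\infty,0]$ and
$|p(t)-p(s)|\le C|t-s|^\alpha$, with $\alpha>1/2$. It is called a \emph{step}
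if $p=c\bone_{[\xi,\infty)}$, where $|c|\le C$ and $\xi\in[0,\infty]$. The
joint law of $(c,\xi)$ is arbitrary.

\begin{lemma}\label{lem-split}
{\rm(i)} On $(-\infty,T]$, each coordinate of $h$ is a finite sum of H\"older
pieces and steps.

{\rm(ii)} Add finitely many independent uniform variables to each initial mark.
Then, on $[0,T]$, each coordinate of $h^0$ and of $h^{0,I}$ is a finite sum of
terms $q\circ K$. Here $q\in\bD_T$ is a bounded random function satisfying
{\rm(H)}, and $K:[0,T]\to[0,T]$ is deterministic, nondecreasing and
right-continuous.
\end{lemma}

\begin{proof}
(i) The coordinates other than $\lambda$ are linear combinations of
$\bone_{[0,\infty)}$, $\bone_{[\zeta,\infty)}$ and $\bone_{[\chi,\infty)}$. For
$\lambda$, with $\lambda^j$ and $\xi^j$ as in (P), put $g(t)=0$ for $t<0$ and
\[
g(t)=\sum_{j=1}^k\big(\lambda^j(t\wedge\xi^j)-\lambda^j(t\wedge\xi^{j-1})\big),
\qquad 0\le t\le T .
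\]
This is a H\"older piece, and $\lambda-g$ is constant on each
$[\xi^{j-1},\xi^j)$. Hence, with $\lambda=0$ on $(-\infty,0)$,
\[
\lambda=g+\sum_{j=0}^{k-1}c_j\bone_{[\xi^j,\infty)},\qquad
c_j=\big(\lambda(\xi^j)-\lambda(\xi^j-)\big)\bone_{\xi^j\le T},\qquad
|c_j|\le\lambda^* .
\]

(ii) If the coordinate satisfies (H), take $K(t)=t$. Otherwise split it as in
(i). A H\"older piece satisfies (H) with $F(t)=t$ and $a=2\alpha$, so again we
take $K(t)=t$.

For a step $c\bone_{[\xi,\infty)}$, we may replace $\xi$ by $\xi\wedge(T+1)$.
Let $K$ be the distribution function of $\xi$, and set
$U=K(\xi-)+U'\,(K(\xi)-K(\xi-))$, where $U'$ is an independent uniform variable
on $(0,1)$. By the quantile transformation (see \cite[Proposition 2.1]{Ru}),
$U$ is uniform on $(0,1)$ and $\xi=\inf\{t:K(t)\ge U\}$ almost surely. So
$\xi\le t$ if and only if $U\le K(t)$, and the step equals $q\circ K$ with
$q=c\bone_{[U,\infty)}$. The events $B_1=\{r<U\le t\}$ and $B_2=\{t<U\le v\}$
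are disjoint, and
\[
\breve q(r,t]^2\le C\big(\bone_{B_1}+\P(B_1)\big),\qquad
\breve q(t,v]^2\le C\big(\bone_{B_2}+\P(B_2)\big).
\]
The first bound has mean $2C\,\P(B_1)$, and the product of the two has mean
$3C^2\,\P(B_1)\P(B_2)$. Thus (H) holds with $F(t)=t$ and $a=1$.
\end{proof}

\subsection{Representation of $\hat X^N$ and proof roadmap}

For a bounded function $\theta$ of the mark of an initially exposed individual,
let $\theta_j$ be its value for the $j$-th such individual, and set
\[
J^N_E(\theta)=\frac1{\sqrt N}\sum_{j=1}^{E^N(0)}\big(\theta_j-\E[\theta]\big).
\]
Define $J^N_I$ in the same way for the initially infectious individuals. By
independence,
\begin{equation}\label{eq-Jvar}
\E\big[J^N_E(\theta)^2\big]\le\Var(\theta),\qquad
\E\big[J^N_I(\theta')^2\big]\le\Var(\theta').
\end{equation}
Centering the three sums in \eqref{eq-XN} and subtracting \eqref{eq-Xbar}, we get
\begin{equation}\label{eq-rep}
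\hat X^N=Z^N+\bar h*\hat\Upsilon^N,\qquad
\hat\Upsilon^N=\bar\fI\,\hat S^N+\bar S^N\hat\fI^N,
\end{equation}
where, with $J^N_E$, $J^N_I$ and $M^N_T$ acting on each coordinate,
\begin{align*}
Z^N(t)&=\hat E^N(0)\bar h^0(t)+\hat I^N(0)\bar h^{0,I}(t)+W^N(t),\\
W^N(t)&=J^N_E\big(h^0(t)\big)+J^N_I\big(h^{0,I}(t)\big)+M^N_T\big(h(t-\cdot)\big).
\end{align*}
The last term can be written with terminal time $T$ because $h(t-s)=0$ for $s>t$.

\begin{lemma}\label{lem-gronwall}
We have $\|\hat X^N\|_T\le C\|Z^N\|_T$ and
$\sup_{t\le T}\E|\bar\Upsilon^N(t)-\bar\Upsilon(t)|\to0$.
\end{lemma}

\begin{proof}
Since $\bar\fI$, $\bar S^N$ and $\bar h$ are bounded, \eqref{eq-rep} gives
$|\hat\Upsilon^N|\le C|\hat X^N|$ and
\[
|\hat X^N(t)|\le|Z^N(t)|+C\int_0^t|\hat X^N(s)|\,ds .
\]
For fixed $N$, the process $\hat X^N$ is bounded. Gronwall's inequality gives
the first claim. Applied after taking expectations, it gives
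$\sup_{t\le T}\E|\hat\Upsilon^N(t)|\le C\sup_{t\le T}\E|Z^N(t)|$. By
\eqref{eq-iso} and \eqref{eq-Jvar}, $\E|W^N(t)|\le C$. Dividing by $\sqrt N$,
\[
\sup_{t\le T}\E|\bar\Upsilon^N(t)-\bar\Upsilon(t)|
\le C\big(\E|\bar E^N(0)-\bar E(0)|+\E|\bar I^N(0)-\bar I(0)|+N^{-1/2}\big).
\]
This tends to zero by Assumption \ref{as-init} and bounded convergence.
\end{proof}

Let $Y^N=(Y^N_1,\dots,Y^N_d)$ be the finite list of the processes
\begin{equation}\label{eq-Y}
t\mapsto M^N_T\big(p(t-\cdot)\big),\qquad
t\mapsto J^N_E\big(q(t)\big),\qquad
t\mapsto J^N_I\big(q(t)\big),
\end{equation}
where $p$ and $q$ run over the functions which Lemma \ref{lem-split} provides
for $h$, $h^0$ and $h^{0,I}$, respectively. These processes are c\`adl\`ag. By
linearity,
\begin{equation}\label{eq-Sigma}
W^N=\Sigma Y^N,
\end{equation}
where $\Sigma:\bD_T^d\to\bD_T^5$ does not depend on $N$ and each coordinate of
$\Sigma y$ is a sum of terms $y_\ell\circ K_\ell$. The $K_\ell$ are the time
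changes of Lemma \ref{lem-split}, with $K_\ell(t)=t$ for the first kind of
process in \eqref{eq-Y}.

\smallskip
\noindent{\bf Roadmap.} We bound the increments of $Y^N$ in Section
\ref{sec-moments}. In Section \ref{sec-joint} we find the limit of its
finite-dimensional distributions, and conclude that $Y^N$ converges to a
continuous Gaussian process. In Section \ref{sec-complete} we show that, up to a
negligible error, $\hat X^N$ is a fixed linear function of
$(\hat E^N(0),\hat I^N(0),Y^N)$.

\subsection{Moment estimates for the increments of $Y^N$}\label{sec-moments}

\begin{prop}\label{prop-moments}
For each $\ell$ there are a continuous nondecreasing function $F$ and constants
$a,\gamma>0$ and $b>1$ such that, for all $N$ and $0\le r\le t\le v\le T$,
\begin{equation}\label{eq-moments}
\E\big[Y^N_\ell(r,t]^2\big]\le C\,F(r,t]^a,\qquad
\E\big[\big|Y^N_\ell(r,t]\,Y^N_\ell(t,v]\big|^\gamma\big]\le C\,F(r,v]^b .
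\end{equation}
\end{prop}

\begin{proof}
Suppose first that $Y^N_\ell(t)=M^N_T(p(t-\cdot))$, and take $F(t)=t$. The two
increments are $M^N_T(f_1)$ and $M^N_T(f_2)$, where
\[
f_1(s,m)=p(t-s)-p(r-s),\qquad f_2(s,m)=p(v-s)-p(t-s).
\]

If $p$ is a H\"older piece, then $\|f_1\|_2\le C(t-r)^\alpha$ and
$\|f_2\|_2\le C(v-t)^\alpha$. By \eqref{eq-iso} and the Cauchy--Schwarz
inequality, \eqref{eq-moments} holds with $\gamma=1$ and $a=b=2\alpha$.

If $p$ is a step, then $f_1=c\bone_{r<s+\xi\le t}$ and
$f_2=c\bone_{t<s+\xi\le v}$, so $f_1f_2=0$. Integrating in $s$ for each fixed
mark, we find $\|f_1\|_2^2\le C(t-r)$ and $\|f_2\|_2^2\le C(v-t)$. By
\eqref{eq-iso} and Lemma \ref{lem-product}, \eqref{eq-moments} holds with $a=1$
and $\gamma=b=2$.

Now let $Y^N_\ell(t)=J^N_E(q(t))$; the case of $J^N_I$ is identical. Take $F$
and $a$ from (H). The first bound follows from \eqref{eq-Jvar}. For the second,
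put $\theta=\breve q(r,t]$ and $\kappa=\breve q(t,v]$. These variables are
centered, so for $n\le N$,
\begin{align*}
\E\Big[\Big(\sum_{j\le n}\theta_j\Big)^2\Big(\sum_{j\le n}\kappa_j\Big)^2\Big]
&=n\,\E[\theta^2\kappa^2]
+n(n-1)\big(\E[\theta^2]\,\E[\kappa^2]+2\,\E[\theta\kappa]^2\big)\\
&\le N^2\big(\E[\theta^2\kappa^2]+3\,\E[\theta^2]\,\E[\kappa^2]\big)
\le CN^2F(r,v]^{2a}.
\end{align*}
Conditioning on $E^N(0)=n$ gives the second bound, with $\gamma=2$ and $b=2a$.
\end{proof}

\subsection{Joint convergence of $Y^N$ and the initial values}\label{sec-joint}

\begin{lemma}\label{lem-fdd}
Let $\theta,\theta'$ be real bounded functions of the two kinds of initial
marks, and let $f$ be a real bounded deterministic integrand. Jointly with
$(\hat E^N(0),\hat I^N(0))$, the variables $J^N_E(\theta)$, $J^N_I(\theta')$
and $M^N_T(f)$ converge in distribution to centered Gaussian variables with
variances
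\[
\bar E(0)\Var(\theta),\qquad\bar I(0)\Var(\theta'),\qquad
\sigma^2=\int_0^T\!\!\int f(s,m)^2\,\pi(dm)\,\bar\Upsilon(s)\,ds .
\]
These three variables and the pair $(\hat E(0),\hat I(0))$ are mutually
independent.
\end{lemma}

\begin{proof}
Let $\varphi_N=N\big(e^{\ii f/\sqrt N}-1-\ii f/\sqrt N\big)$, and set
\[
B_t=\int_0^t\!\!\int\varphi_N(s,m)\,\pi(dm)\,\bar\Upsilon^N(s)\,ds,\qquad
L_t=\exp\big(\ii M^N_t(f)-B_t\big).
\]
Since $|\varphi_N|\le f^2/2$, both $B$ and $L$ are bounded uniformly in $N$. At
an infection, $L$ is multiplied by $e^{\ii f/\sqrt N}$. Between infections,
$dL_s=-L_s\int(e^{\ii f/\sqrt N}-1)\,\pi(dm)\,\Upsilon^N(s)\,ds$. In other
words, $L=1+M^N(H)$ with the bounded integrand
$H=\sqrt N\,L_{s^-}(e^{\ii f/\sqrt N}-1)$. Hence $\E[L_T\,|\,\sF_0]=1$.

Moreover $\varphi_N\to-f^2/2$ uniformly, so $B_T\to-\sigma^2/2$ in $L^1$ by
Lemma \ref{lem-gronwall}. Therefore
\begin{equation}\label{eq-cf1}
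\E\big[e^{\ii M^N_T(f)}\,\big|\,\sF_0\big]-e^{-\sigma^2/2}
=\E\big[L_T\big(e^{B_T}-e^{-\sigma^2/2}\big)\,\big|\,\sF_0\big]\to0
\quad\text{in }L^1 .
\end{equation}
The variables $J^N_E(\theta)$ and $J^N_I(\theta')$ are $\sF_0$-measurable. Given
$(E^N(0),I^N(0))$, the conditional expectation of
$\exp(\ii J^N_E(\theta)+\ii J^N_I(\theta'))$ is
\begin{equation}\label{eq-cf2}
\Big(1-\frac{\Var(\theta)+o(1)}{2N}\Big)^{E^N(0)}
\Big(1-\frac{\Var(\theta')+o(1)}{2N}\Big)^{I^N(0)},
\end{equation}
where the $o(1)$ terms are deterministic. This converges in $L^1$ to
$\exp\big(-\frac12\bar E(0)\Var(\theta)-\frac12\bar I(0)\Var(\theta')\big)$.
Both limits remain valid for scalar multiples of $\theta,\theta',f$. Conditioning
first on $\sF_0$ and then on $(E^N(0),I^N(0))$, we obtain from \eqref{eq-cf1},
\eqref{eq-cf2} and Assumption \ref{as-init} that the joint characteristic
function converges to the required product.
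\end{proof}

\begin{prop}\label{prop-Y}
We have $(\hat E^N(0),\hat I^N(0),Y^N)\RA(\hat E(0),\hat I(0),Y)$ in
$\R^2\times\bD_T^d$, where $Y$ is a continuous centered Gaussian process
independent of $(\hat E(0),\hat I(0))$. The process $\Sigma Y$ has covariance
\eqref{eq-cov}.
\end{prop}

\begin{proof}
Any linear combination of values of $Y^N$ has the form
$J^N_E(\theta)+J^N_I(\theta')+M^N_T(f)$. By Lemma \ref{lem-fdd}, the
finite-dimensional distributions of $Y^N$ converge, jointly with the initial
values, to those of a centered Gaussian process $Y$ independent of
$(\hat E(0),\hat I(0))$. The same lemma, applied to linear combinations of
values of $W^N=\Sigma Y^N$, shows that $\Sigma Y$ has covariance \eqref{eq-cov}.

Fix $\ell$. Replacing $F(t)$ by $F(t)+t$, we may assume that $F$ in
\eqref{eq-moments} is strictly increasing. By Fatou's lemma,
$\E[Y_\ell(r,t]^2]\le CF(r,t]^a$. Since $Y_\ell$ is Gaussian, it follows that
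$\E[Y_\ell(r,t]^{2n}]\le C_nF(r,t]^{an}$ for every $n$. Kolmogorov's theorem,
applied to $Y_\ell\circ F^{-1}$ with $an>1$, gives a continuous version of
$Y_\ell$. The second bound in \eqref{eq-moments} and Theorem \ref{thm-Bil} now
give $Y^N_\ell\RA Y_\ell$ in $\bD_T$. The whole vector is therefore tight, and
the finite-dimensional distributions identify its limit.
\end{proof}

\section{Completing the Proof of Theorem \ref{thm-main}}\label{sec-complete}

For $x\in\bD_T^5$, let $\mathcal Vx=\bar h*(\bar\fI x_1+\bar Sx_2)$. Since
$|\mathcal Vx(t)|\le C\int_0^t|x(s)|\,ds$, we have
$\|\mathcal V^nx\|_T\le(CT)^n\|x\|_T/n!$. Hence, for each $z\in\bD_T^5$, the
equation $x=z+\mathcal Vx$ has the unique solution
\[
\Gamma z=\sum_{n\ge0}\mathcal V^nz\in\bD_T^5,
\qquad\text{and}\qquad\|\Gamma z\|_T\le C\|z\|_T .
\]
By Proposition \ref{prop-Y}, $\Sigma Y$ is a c\`adl\`ag version of $\hat W$ on
$[0,T]$. The unique solution of \eqref{eq-Xhat} is thus $\hat X=\Gamma Z$, where
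$Z=\hat E(0)\bar h^0+\hat I(0)\bar h^{0,I}+\Sigma Y$.

\smallskip
\noindent{\bf Convergence.} Consider the linear map
\[
(u_1,u_2,y)\mapsto\Gamma\big(u_1\bar h^0+u_2\bar h^{0,I}+\Sigma y\big)
\]
from $\R^2\times\bD_T^d$ to $\bD_T^5$. It is measurable, since its value at each
time is, and it is bounded for the uniform norm. Convergence in $J_1$ to a
continuous function is uniform, so the map is $J_1$-continuous at every point
where $y$ is continuous. By \eqref{eq-Sigma}, Proposition \ref{prop-Y} and the
continuous mapping theorem,
\[
\Gamma Z^N\RA\Gamma Z\quad\text{in }\bD_T^5 .
\]
Proposition \ref{prop-Y} also shows that $\|Z^N\|_T$ is bounded in probability.

Since $\bar S^N=\bar S+N^{-1/2}\hat S^N$, equation \eqref{eq-rep} reads
\[
\hat X^N=Z^N+N^{-1/2}\,\bar h*(\hat S^N\hat\fI^N)+\mathcal V\hat X^N .
\]
Solving it with $\Gamma$ and using Lemma \ref{lem-gronwall}, we get
\[
\|\hat X^N-\Gamma Z^N\|_T\le CN^{-1/2}\|\hat X^N\|_T^2
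\le CN^{-1/2}\|Z^N\|_T^2\to0\quad\text{in probability}.
\]
Thus $\hat X^N\RA\hat X$ in $\bD_T^5$. As $T\ge1$ is arbitrary, $\hat W$ has a
c\`adl\`ag version on $\R_+$, and the convergence holds in $\bD^5$
\cite[Section 16]{Bil}.

\smallskip
\noindent{\bf Continuity.} Restrict all vectors to one coordinate, in which
$h^0$ and $h^{0,I}$ are almost surely continuous at each fixed time. Then
$\bar h^0$ and $\bar h^{0,I}$ are continuous by dominated convergence. So are
$\bar h*\hat\Upsilon$ and the terms of $\Sigma Y$ which come from new
infections. Let $W^{\rm in}$ be the sum of the remaining terms
$Y_\ell\circ K_\ell$. It can jump only at the jump times of the $K_\ell$, which
form a deterministic countable set. At any such time $t$, Lemma \ref{lem-fdd}
gives
\[
\E\big[W^{\rm in}(s,t]^2\big]
=\bar E(0)\Var\big(h^0(s,t]\big)+\bar I(0)\Var\big(h^{0,I}(s,t]\big)\to0
\quad\text{as }s\uparrow t .
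\]
Hence $W^{\rm in}$ almost surely has no jump, and by \eqref{eq-Xhat} this
coordinate of $\hat X$ is continuous. Theorem \ref{thm-main} is proved. \qed

\begin{remark}\label{rem-alpha}
Theorem \ref{thm-main} remains true if $\lambda$ satisfies (P) with any
$\alpha>0$. For $\lambda$, the inequality $\alpha>1/2$ was used only for
H\"older pieces in Proposition \ref{prop-moments}. Let $|f|\le1$, and replace
$\ii f$ by $\pm f$ in the definitions of $\varphi_N$, $B$ and $L$ in the proof
of Lemma \ref{lem-fdd}. Then $L$ is a positive local martingale, and
$B_T\le\lambda^*T$ because $e^x-1-x\le x^2$ on $[-1,1]$. So
$\E\exp|M^N_T(f)|\le2e^{\lambda^*T}$. By homogeneity,
$\E|M^N_T(f)|^{2\gamma}\le C_\gamma\sup|f|^{2\gamma}$ for every bounded $f$ and
every $\gamma>0$. For a H\"older piece, the Cauchy--Schwarz inequality then
gives \eqref{eq-moments} with $a=2\alpha$, $\gamma=1/\alpha$ and $b=2$.
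\end{remark}

\section{On the Generalized SIS and SIRS Models}\label{sec-SIRS}

The FCLTs for these two models are stated without proof in
\cite[Section 5]{PP}. They require only a change of profile. In the SIRS model,
let $\zeta$ and $\chi$ be the ages at which the infectious and immune periods
end, with $\lambda=0$ on $[\zeta,\infty)$. Each infection draws a new mark. Then
$X^N=(S^N,\fI^N,I^N,R^N)$ satisfies \eqref{eq-XN}--\eqref{eq-AN} with
$e_1=(1,0,0,0)$ and
\begin{equation}\label{eq-SIRS}
h(t)=\big(-\bone_{t<\chi},\ \lambda(t),\ \bone_{t<\zeta},\
\bone_{\zeta\le t<\chi}\big),\qquad t\ge0 .
\end{equation}
The two initial groups are now the $I^N(0)$ infectious and the $R^N(0)$ immune
individuals, which take the places of the exposed and the infectious ones. Their
profiles also have the form \eqref{eq-SIRS}, with $\zeta=0$ in the second group.
The SIS model is the case $\chi=\zeta$, $R^N(0)=0$.

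\begin{theorem}
With these profiles and initial groups, Theorem \ref{thm-main} holds in $\bD^4$
for the generalized SIS and SIRS models.
\end{theorem}

\begin{proof}
Sections \ref{sec-noise} and \ref{sec-complete} use the form \eqref{eq-profile}
of the profiles through two facts only. The first is that $X^N/N$ is bounded,
with $0\le S^N\le N$ and $0\le\fI^N\le\lambda^*N$. The second is that the
coordinates other than the infectivity are linear combinations of
$\bone_{[0,\infty)}$, $\bone_{[\zeta,\infty)}$ and $\bone_{[\chi,\infty)}$. Both
hold for \eqref{eq-SIRS}. The argument for \eqref{eq-Xbar} in the Appendix
covers this case too.
\end{proof}

\section{Appendix}

We use the following case of \cite[Theorem 13.5]{Bil}, with the moment condition
(13.14) there.

\begin{theorem}\label{thm-Bil}
Let $Y^N$ be random elements of $\bD_T$ whose finite-dimensional distributions
converge to those of a continuous process $Y$. Suppose that there are
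$\gamma>0$, $b>1$ and a continuous nondecreasing function $F$ such that
\[
\E\big[\big|Y^N(r,t]\,Y^N(t,v]\big|^\gamma\big]\le C\,F(r,v]^b
\]
for all $N$ and $0\le r\le t\le v\le T$. Then $Y^N\RA Y$ in $\bD_T$.
\end{theorem}

Finally, we check that \eqref{eq-Xbar} has a unique c\`adl\`ag solution on each
$[0,T]$. Uniqueness follows from Gronwall's inequality. For existence, replace
$\bar\Upsilon=\bar S\bar\fI$ by
$\bar\Upsilon=(\bar S^+\wedge1)(\bar\fI^+\wedge\lambda^*)$. This is a Lipschitz
function of $\bar X$, so Picard iteration gives a c\`adl\`ag solution. The
function $\bar S+\int_0^\cdot\bar\Upsilon(s)\,ds$ is nondecreasing,
$\bar S(0)\ge0$, and $\bar\Upsilon$ vanishes wherever $\bar S\le0$. Hence
$\bar S\ge0$. In every profile, the second coordinate lies between $0$ and
$-\lambda^*$ times the first. Hence $0\le\bar\fI\le\lambda^*(1-\bar S)$. The
truncation is therefore inactive, and the solution satisfies \eqref{eq-Xbar}.

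\end{document}
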